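\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{informal}[theorem]{Informal Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Convex penetrable obstacles with faster interior wave speed are nontrapping}
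\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Helmholtz transmission problem, in any dimension, satisfies the nontrapping resolvent estimate whenever the obstacle is convex and waves travel faster inside it than outside, with no assumption on the smoothness of the obstacle, its curvature, or the density contrast.
\end{abstract}

\section{Introduction}

The high-frequency behaviour of a wave scattered by a penetrable obstacle depends first on where the wave speed is larger. If waves are slower inside, then total internal reflection can trap rays. For smooth obstacles with positive curvature, the solution operator then grows faster than every power of the wavenumber along a sequence \cite{PVb}, \cite[\S6]{MS}. If waves are faster inside and the obstacle is convex, then a ray loses energy each time it meets the interface, and the transmitted part never returns. One therefore expects the \emph{nontrapping estimate}, i.e., the same bound on the solution operator as in free space.

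Cardoso, Popov, and Vodev \cite{CPV}, improving on \cite{PVa}, proved this estimate for isotropic $C^\infty$ obstacles with strictly positive curvature and any density contrast. Sharp bounds on the resonances of such obstacles were later given by Galkowski \cite{Ga}. These works use microlocal analysis at a smooth interface, and do not cover obstacles with edges, corners, or flat pieces.

For nonsmooth obstacles, Moiola and Spence \cite[Theorem 3.1]{MS} proved the nontrapping estimate using Morawetz identities; see \cite{GPS} for matrix-valued coefficients. They allow any star-shaped Lipschitz obstacle, but each of the two coefficients of the equation must jump in a prescribed direction. In acoustic terms, the obstacle must be both no denser and no more compressible than its surroundings. This is more restrictive than the condition on the speeds, as noted in \cite[\S1 and \S3.3]{MS}, and it excludes every heavy inclusion.

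To our knowledge, the estimate under the speed condition alone has remained open for general convex obstacles. What is known for them is a polynomial bound outside a set of wavenumbers of small measure \cite{LSW}. We remove both the regularity assumptions of \cite{CPV} and, for convex obstacles, the extra condition of \cite{MS}.

\begin{informal}
Consider a convex penetrable obstacle made of a homogeneous, possibly anisotropic, material in which waves are faster than in the background in every direction. Then the nontrapping estimate holds, and there are no high-frequency resonances in a strip below the real axis. The constant in the estimate depends on the shape only through the radii of an inscribed and a circumscribed ball.
\end{informal}

\section{Statement of the main result}

\subsection{The transmission problem}

Let $d\geq2$, let $n_0>0$, and let $A_0$ be a real symmetric $d\times d$ matrix with
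\begin{equation}\label{e:fast}
A_0\xi\cdot\xi>n_0|\xi|^2\qquad\text{for all }\xi\in\R^d\setminus\{0\}.
\end{equation}
For a closed convex set $K$, let $(A_K,n_K):=(A_0,n_0)$ on $K$ and $(A_K,n_K):=(I,1)$ elsewhere. We write $B_t$ for the closed ball of radius $t$ centred at the origin.

Suppose that $K$ is compact, $k>0$, and $f\in L^2(\R^d)$ has compact support. We seek $u\in H^1_\loc(\R^d)$ with
\begin{equation}\label{e:pde}
\dv(A_K\nabla u)+k^2n_Ku=-f,\qquad \partial_{|x|}u-\ri ku=o\big(|x|^{(1-d)/2}\big)\ \text{ as }|x|\to\infty.
\end{equation}
If $f=0$, then $u$ vanishes outside $K$ by Rellich's theorem. It then solves $\dv(A_0\nabla u)+k^2n_0u=0$ on all of $\R^d$, and so is zero by analyticity. By the Fredholm alternative, \eqref{e:pde} therefore has a unique solution $u=\cR(k)f$. Green's identity gives the reciprocity relation $\int g\,\cR(k)f=\int f\,\cR(k)g$.

When $A_0=a_0I$, \eqref{e:fast} is the condition $n_0<a_0$ of \cite{CPV}, while \cite{MS} requires $n_0\leq1\leq a_0$.

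\subsection{The main result}

\begin{theorem}[Nontrapping estimate for convex penetrable obstacles]\label{t:main}
Assume \eqref{e:fast}. Given $0<r<R$ and $k_0>0$, there exists $C>0$ such that the following is true. If $K$ is closed and convex with $B_r\subset K\subset B_R$, $k\geq k_0$, and $f\in L^2(\R^d)$ is supported in $B_R$, then $u=\cR(k)f$ satisfies
\begin{equation}\label{e:main}
\|\nabla u\|_{L^2(B_R)}+k\|u\|_{L^2(B_R)}\leq C\|f\|_{L^2}.
\end{equation}
\end{theorem}

The power of $k$ in \eqref{e:main} is optimal, as it is in free space. The constant comes from a compactness argument and is not explicit.

Vodev \cite[Lemma 2.3]{Vo} showed that, for a self-adjoint black-box perturbation of the Laplacian, an $O(k^{-1})$ bound on the cut-off resolvent for large real $k$ persists in a strip. Applying this to $-n_K^{-1}\dv A_K\nabla$ on $L^2(n_K\,dx)$, as in \cite[Theorem 3.3]{MS}, gives the following.

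\begin{corollary}[Resonance-free strip]
Let $K$ be as in Theorem \ref{t:main} and let $\chi\in C_c^\infty(\R^d)$ equal one near $K$. There are $C_1,C_2,C_3>0$ such that $\chi\cR(k)\chi$ continues holomorphically to $\{\Re k\geq C_1,\ \Im k\geq-C_2\}$, where its $L^2\to L^2$ norm is at most $C_3/|k|$.
\end{corollary}

A strip is the most that one can have, even for a ball; see \cite[\S3.3]{MS}.

\paragraph{Overview of the proof.}
We rescale so that $k=1$ and the obstacle has size $L=kR$. A Morawetz identity on each side of the interface, together with reciprocity, reduces \eqref{e:main} to the following statement (Proposition \ref{p:layer}): a source in a layer of fixed thickness around $\partial K$ produces a solution that is $O(1)$ in that layer, uniformly in $L$.

If this fails, then there are solutions of unit size in the layer whose sources tend to zero. The Morawetz identity shows that the total pressure they exert on the obstacle is asymptotically nonpositive. We contradict this by passing to limits at the scale of the wavelength, where $K$ becomes an unbounded convex set. Four facts are needed.
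\begin{enumerate}
\item The solutions grow at most polynomially away from the interface, so the limits exist (Lemma \ref{l:growth}).
\item The limits do not radiate (Lemma \ref{l:far}).
\item If the limit set is not a half-space, then it carries no non-radiating mode (Lemma \ref{l:nonflat}).
\item On a half-space, the only non-radiating modes graze the interface from outside, and these exert a strictly positive pressure (Lemma \ref{l:flat}).
\end{enumerate}

Proving resolvent estimates by contradiction follows Burq \cite{Bu}. The choice of points around which to take limits is in the spirit of concentration compactness \cite{Li}, and the treatment of limit sets according to their translation symmetries is in the spirit of Federer's dimension reduction \cite{Fe}. Fact 3 uses the Rellich-type theorem of Bonnet-Ben Dhia, Fliss, Hazard, and Tonnoir \cite{BFHT}.

\begin{remark}
The condition \eqref{e:fast} enters only through \eqref{e:coercive} below. This says that tangential frequencies which cannot radiate into the background are evanescent in the obstacle.
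\end{remark}

\paragraph{Why the inequality \eqref{e:fast} is strict.}
If $A_0=n_0I$, then a plane wave travelling along a flat interface solves the equation and exerts no pressure, so Fact 4 fails. We do not treat this case, nor the sound-hard limit $A_0,n_0\to0$. If $A_0=a_0I$ with $a_0<n_0$, then \eqref{e:main} is false \cite{PVb}.

\section{Results about the solution at unit wavenumber}

Let $K$ be closed and convex with $\emptyset\neq K\neq\R^d$, and let $\rho=\rho_K$ be the signed distance to $\partial K$, negative inside $K$. Then $\rho(x)$ is the maximum of $(x-p)\cdot\nu$ over all $p\in\partial K$ and all outer unit normals $\nu$ at $p$. In particular $\rho$ is convex and $1$-Lipschitz, and $\nabla\rho(p+t\nu)=\nu$ for $t>0$. Set
\[
\cL_s:=\{|\rho|\leq s\},\qquad \cP_Ku:=\dv(A_K\nabla u)+n_Ku,\qquad E[u]:=|u|^2+|\nabla u|^2,
\]
and $\jb{x}:=(1+|x|^2)^{1/2}$. Let $\chi_\pm$ be the convolution of $1_{\{\pm\rho>3/2\}}$ with a fixed nonnegative mollifier supported in $B_{1/2}$. Thus $\chi_\pm=0$ on $\{\pm\rho\leq1\}$ and $\chi_\pm=1$ on $\{\pm\rho\geq2\}$.

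If $\cP_Ku=\dv G_1+G_0$ and $\phi$ is real and Lipschitz, then testing with $\phi^2\bar u$ gives the Caccioppoli inequality
\begin{equation}\label{e:cacc}
\int\phi^2|\nabla u|^2\leq C\int(\phi^2+|\nabla\phi|^2)|u|^2+C\int\phi^2\big(|G_0|^2+|G_1|^2\big).
\end{equation}

For the rest of this section we assume that
\begin{equation}\label{e:setting}
B_{\gamma L}\subset K\subset B_L,\quad L\geq3,\quad \supp f\subset B_{2L},\quad \cP_Ku=-f,\quad u\text{ is outgoing},
\end{equation}
with $\gamma\in(0,1)$ fixed. Constants depend only on $d,\gamma,A_0,n_0$ unless stated otherwise, and $\|\cdot\|$ is the $L^2(\R^d)$ norm. By Green's identity, the outgoing flux is
\begin{equation}\label{e:flux}
\mathcal F:=\Im\int_{\partial B_{3L}}\bar u\,\partial_{|x|}u=-\Im\int f\bar u.
\end{equation}
For constant coefficients $(A,n)$ and vectors $a,b$, define the stress
\[
T_{A,n}[u](a,b):=2\Re\big((a\cdot A\nabla u)(b\cdot\nabla\bar u)\big)-\big(A\nabla u\cdot\nabla\bar u-n|u|^2\big)\,a\cdot b,\qquad T:=T_{I,1}.
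\]

\begin{lemma}[Morawetz estimates away from the interface]\label{l:morawetz}
\begin{align}
\|u\|^2_{H^1(B_{2L})}&\leq CL\Big(\|u\|^2_{H^1(\cL_2)}+\int|f|\,E[u]^{1/2}\Big),\label{e:bulk}\\
\int T[u](\nabla\chi_+,x/L)&\leq C\Big(L^{-1}\|u\|^2_{H^1(\cL_2)}+\int|f|\,E[u]^{1/2}\Big).\label{e:pressure}
\end{align}
\end{lemma}

\begin{proof}
On either side of $\partial K$ the coefficients $(A,n)$ are constant and $u\in H^2_\loc$. Define the vector field $J$ by $a\cdot J=T_{A,n}[u](a,x)+(d-1)\Re(\bar u\,a\cdot A\nabla u)$. A direct calculation gives
\[
\dv J=A\nabla u\cdot\nabla\bar u+n|u|^2-\Re\big(f\,(2x\cdot\nabla\bar u+(d-1)\bar u)\big).
\]
Since $u$ is outgoing, the Morawetz--Ludwig identity \cite{ML} gives $\int_{\partial B_{3L}}J\cdot x/|x|\leq6L\mathcal F$; see \cite[\S4]{MS}. Integrating $\dv(\chi_+J)$ over $B_{3L}$ and using \eqref{e:flux}, we obtain
\[
\int_{B_{3L}}\chi_+E[u]+\int T[u](\nabla\chi_+,x)\leq C\|u\|^2_{H^1(\cL_2)}+CL\int|f|\,E[u]^{1/2}.
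\]
This proves \eqref{e:pressure}, and bounds $\int_{B_{3L}}\chi_+E[u]$ by the right-hand side of \eqref{e:bulk}. Integrating $\dv(\chi_-J)$ bounds $\int\chi_-E[u]$ in the same way. Since $\chi_++\chi_-=1$ outside $\cL_2$, \eqref{e:bulk} follows.
\end{proof}

Now suppose that $\supp f\subset\cL_3$. Put $N:=\|u\|_{H^1(\cL_3)}$ and $w_\pm:=\chi_\pm u$. Then
\begin{equation}\label{e:w}
(\Delta+1)w_+=F_+,\qquad(\dv A_0\nabla+n_0)w_-=F_-\qquad\text{in }\R^d,
\end{equation}
where $\supp F_\pm\subset\cL_3$ and $\|F_\pm\|\leq C(N+\|f\|)$. Moreover $w_+$ is outgoing and $w_-$ has compact support.

\begin{lemma}[Polynomial growth away from the interface]\label{l:growth}
If $\supp f\subset\cL_3$, then
\[
\int\jb{\rho}^{-5}E[u]\leq C\big(N^2+\|f\|^2\big).
\]
\end{lemma}

To prove this, we use the following Runge-type approximation.

\begin{lemma}[Approximation for the Schr\"odinger operator]\label{l:runge}
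Let $M$ be a real positive definite matrix, $\cQ:=\ri\partial_t+\dv M\nabla$, $I$ an open interval, and $B$ an open ball. Then $\cQ\,C_c^\infty(I\times\R^d)+C_c^\infty(I\times B)$ is dense in $L^2(I\times\R^d,\jb{y}^6\,dt\,dy)$.
\end{lemma}

\begin{proof}
A function that annihilates this subspace solves $\cQ U=0$ in $I\times\R^d$ and vanishes in $I\times B$. We use Holmgren's theorem in the form \cite[Theorem 8.6.8]{Ho}: if $X_1\subset X_2$ are open and convex, and every characteristic hyperplane that meets $X_2$ also meets $X_1$, then a solution in $X_2$ that vanishes in $X_1$ is zero. The characteristic hyperplanes of $\cQ$ are $\{t=\text{const}\}$, so $U=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:growth}]
Let $(w,F,Z,M,\mu)$ be either $(w_+,F_+,K,I,1)$, the exterior case, or $(w_-,F_-,\overline{\R^d\setminus K},A_0,n_0)$, the interior case. In both cases $w=0$ on $Z$. Let $\delta:=\dist(\cdot,Z)$ and $\Phi(s):=\int_{\delta\leq s}|w|^2$. We claim that
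\begin{equation}\label{e:Phi}
\Phi(s)\leq Cs^4\|F\|^2\qquad\text{for }s\geq1.
\end{equation}
The lemma follows by summing over dyadic $s$ and using \eqref{e:cacc} with $\phi=\jb{\rho}^{-5/2}$.

The free outgoing resolvent has norm $O(t)$ on $L^2(B_t)$ for $t\geq1$. In the exterior case this gives \eqref{e:Phi} for $s\geq\gamma L/24$, so there we assume that $s\leq\gamma L/24$. In both cases $\sup_{s\geq1}s^{-4}\Phi(s)$ is finite. It is therefore enough to prove that, for every $\eta>0$,
\begin{equation}\label{e:iterate}
\Phi(s)\leq C\eta^2\sum_{l\geq0}2^{-6l}\Phi(2^ls)+C_\eta s^4\|F\|^2,
\end{equation}
since for small $\eta$ the sum can be absorbed into this supremum.

Replace $w$ by $w(s\,\cdot)$ and $Z$ by $Z/s$, keeping the names $w,Z,\delta$. Then $(\dv M\nabla+\lambda)w=G$, where $\lambda=\mu s^2$ and $G=s^2F(s\,\cdot)$ is supported in $\{\delta\leq3\}$. The bound \eqref{e:iterate} follows from
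\begin{equation}\label{e:scaled}
\int_{\delta\leq1}|w|^2\leq C\eta^2\int\jb{\delta}^{-6}|w|^2+C_\eta\|G\|^2 .
\end{equation}

\emph{Step 1: wave packets.} The function $W(t):=e^{-\ri\lambda t}w$ satisfies $\cQ W=e^{-\ri\lambda t}G$. Given $(x,\xi)\in\R^{2d}$, let $x_t:=x+2tM\xi$ and
\[
(\cG\psi)(t,y):=e^{\ri\xi\cdot(y-x)-\ri tM\xi\cdot\xi}\,\psi(t,y-x_t).
\]
The operator $\cG$ commutes with $\cQ$. Fix $t$, and suppose that $x_t\in X$ for all $(x,\xi)$ in a set $\Sigma$. Changing variables from $x$ to $x_t$ and using Plancherel's theorem in $\xi$ gives
\begin{equation}\label{e:bessel}
\int_\Sigma\big|\big(h,(\cG\psi)(t)\big)_{L^2}\big|^2dx\,d\xi\leq(2\pi)^d\int_X\int|h(y)|^2|\psi(t,y-x)|^2\,dy\,dx .
\end{equation}
Fix a nonzero solution $g$ of $\cQ g=0$ such that the Fourier transform of $g(0)$ is in $C_c^\infty(B_1)$, and let $c(x,\xi):=(w,(\cG g)(0))_{L^2}$. If $\delta(y)\leq1$, then $\{\delta\leq1\}$ contains a unit ball whose centre is within distance one of $y$. Since $g(0)$ is analytic, Plancherel's theorem gives
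\[
\int_{\delta\leq1}|w|^2\leq C\int_{\delta(x)\leq1}\int|c(x,\xi)|^2\,d\xi\,dx .
\]
Call $(x,\xi)$ with $\delta(x)\leq1$ \emph{escaping} if we are in the exterior case and $\delta(x_{-1})>10$.

\emph{Step 2: escaping packets.} Since $w$ is outgoing,
\[
w=-\ri\lim_{\epsilon\downarrow0}\int_0^\infty e^{\ri t(\lambda+\ri\epsilon)}e^{\ri t\Delta}G\,dt,\qquad\text{so}\qquad|c(x,\xi)|\leq\int_0^\infty\big|\big(G,(\cG g)(-t)\big)_{L^2}\big|\,dt.
\]
In the exterior case $\delta$ is convex, so $\delta(x_{-t})\geq9t$ for $t\geq1$ if $(x,\xi)$ is escaping. For such $t$ we may therefore replace $g(-t)$ by $1_{\{|y|\geq6t\}}g(-t)$, whose $L^2$ norm is $O(t^{-2})$ by non-stationary phase. By \eqref{e:bessel} with $X=\R^d$ and Minkowski's inequality, the $L^2$ norm of $c$ over the escaping set is at most $C\|G\|$.

\emph{Step 3: every other packet has a parallel tube in $Z$.} Suppose that $\delta(x)\leq1$ and $(x,\xi)$ is not escaping. We claim that there are $I\in\{(-\gamma/6,0),(0,\gamma/6)\}$ and $a\in B_{48/\gamma}$ such that
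\begin{equation}\label{e:tube}
\delta(x_t)\leq10\quad\text{and}\quad x_t+a+B_2\subset Z\qquad\text{for }t\in I.
\end{equation}
In the interior case, $Z$ contains a half-space $H$ with $\dist(x,H)\leq1$. In one of the two time directions $\dist(x_t,H)$ does not increase, and we take $a$ to be three times the inward unit normal of $H$.

In the exterior case, $B_{\gamma L'}\subset Z\subset B_{L'}$ with $L':=L/s\geq24/\gamma$. By convexity $\delta(x_t)\leq10$ on $[-1,0]$, and hence $|x_t-x|\leq3L'|t|$. Let $\tau:=24/(\gamma L')\leq1$. Then $(1-\tau)Z+B_{24}\subset Z$, so $(1-\tau)x_t+B_{14}\subset Z$. For $t\in(-\gamma/6,0)$ we have $\tau|x_t-x|\leq12$, so \eqref{e:tube} holds with $a=-\tau x$.

\emph{Step 4: conclusion.} By \eqref{e:tube}, the non-escaping set splits into finitely many sets $\Sigma$, independently of $\eta$. On each of them $\delta(x_t)\leq10$ and $x_t+B\subset Z$ for $t\in I$, where $I$ and the open unit ball $B$ come from a fixed finite list. Choose $0\leq\beta\in C_c^\infty(I)$ with $\int\beta=1$. By Lemma \ref{l:runge},
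\[
\beta g=\cQ\psi+h+\theta,\qquad\psi\in C_c^\infty(I\times\R^d),\quad h\in C_c^\infty(I\times B),\quad\|\jb{y}^3\theta\|_{L^2(I\times\R^d)}\leq\eta.
\]
Now $\frac{d}{dt}(W,\cG g)_{L^2}=-\ri(e^{-\ri\lambda t}G,\cG g)_{L^2}$, and $W$ vanishes on $\supp\cG h$. Therefore, on $\Sigma$,
\[
|c(x,\xi)|\leq\int_I\Big(|(G,\cG g)_{L^2}|+|(G,\cG\psi)_{L^2}|+|(w,\cG\theta)_{L^2}|\Big)dt .
\]
We apply \eqref{e:bessel} with $X=\{\delta\leq10\}$. The first two terms contribute at most $C_\eta\|G\|^2$ to $\int_\Sigma|c|^2$. For $x\in X$ we have $\jb{\delta(y)}\leq C\jb{y-x}$, so the third contributes at most $C\eta^2\int\jb{\delta}^{-6}|w|^2$. This proves \eqref{e:scaled}.
\end{proof}

Let $\psi\in C_c^\infty(\{|\xi|<1\})$ and $\rho(y)>3$, and put $\nu:=\nabla\rho(y)$. By convexity, the hyperplane $y+\nu^\perp$ lies in $\{\rho\geq\rho(y)\}$. Define $S_\psi u(y)$ to be the value at $y$ of the Fourier multiplier with symbol $\psi|_{\nu^\perp}$ applied to the restriction of $u$ to this hyperplane.

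\begin{lemma}[The flux controls the local radiation]\label{l:far}
If $\supp f\subset\cL_3$ and $\Lambda>3$, then
\[
\int_{3<\rho<\Lambda}|S_\psi u|^2\leq C_{\psi,\Lambda}\,N\|f\|.
\]
\end{lemma}

\begin{proof}
We have $u=w_+$ on $y+\nu^\perp$, and $\supp F_+$ lies strictly on one side of this hyperplane. Taking the Fourier transform of \eqref{e:w} in the variables $\nu^\perp$ and solving the resulting ODE with the outgoing condition, we find
\[
S_\psi u(y)=\frac1{2\ri(2\pi)^{d-1}}\int_{S^{d-1}}e^{\ri y\cdot\omega}a_y(\omega)\widehat{F_+}(\omega)\,d\omega,\qquad a_y(\omega):=1_{\{\omega\cdot\nu>0\}}\,\psi\big(\omega-(\omega\cdot\nu)\nu\big).
\]
Also $\|\widehat{F_+}\|^2_{L^2(S^{d-1})}=c_d\mathcal F\leq c_dN\|f\|$ by \eqref{e:flux}. By Schur's test, it is enough to prove that
\begin{equation}\label{e:kernel}
\Big|\int_{S^{d-1}}e^{\ri(y-z)\cdot\omega}a_y(\omega)\overline{a_z(\omega)}\,d\omega\Big|\leq C_{\psi,\Lambda}\jb{y-z}^{-d-1}\qquad\text{for }y,z\in\{3<\rho<\Lambda\}.
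\end{equation}
The amplitudes $a_y$ are uniformly smooth, and are supported in $\{\omega\cdot\nabla\rho(y)\geq\vartheta\}$ for some $\vartheta=\vartheta(\psi)>0$. By convexity, $(z-y)\cdot\nabla\rho(y)\leq\Lambda$ and $(y-z)\cdot\nabla\rho(z)\leq\Lambda$. Hence, if $|y-z|\geq2\Lambda/\vartheta$, both stationary points $\pm(y-z)/|y-z|$ are at distance at least $\vartheta/2$ from $\supp(a_y\overline{a_z})$. Integration by parts gives \eqref{e:kernel}.
\end{proof}

\section{Results about the limit problem}

We write $K_j\to K$ if $\rho_{K_j}\to\rho_K$ locally uniformly. In this case $\nabla\rho_{K_j}\to\nabla\rho_K$ at every point outside $K$. Consequently,
\begin{equation}\label{e:normals}
\text{every outer normal $\nu$ of $K$ at $p$ is a limit of outer normals $\nu_j$ of $K_j$ at points $p_j\to p$.}
\end{equation}

Call $(K,e)$ \emph{admissible} if $|e|\leq1$ and $e\cdot\nu\geq\gamma$ for every outer unit normal $\nu$ of $K$. By \eqref{e:normals}, limits of admissible pairs are admissible. For an admissible pair,
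\begin{equation}\label{e:cone}
K-te+B_{\gamma t}\subset K\quad\text{and}\quad\rho(x-te)\leq\rho(x)-\gamma t\qquad\text{for }t\geq0.
\end{equation}
In particular $K$ contains an open cone, and its complement is connected.

Let $V$ be the largest subspace with $K+V=K$. Write $x''$ for the projection of $x$ onto $V^\perp$, and set $m:=\dim V^\perp$ and $K':=K\cap V^\perp$. If $(K,e)$ is admissible and $m=1$, then $K$ is a half-space. Since $K'$ contains no line, there are $\omega\in V^\perp$ and $C>0$ such that
\begin{equation}\label{e:pointed}
\omega\cdot x''\leq C-2|x''|\qquad\text{for }x\in K.
\end{equation}

A \emph{mode} is a function $W(x)=e^{\ri\zeta\cdot x}v(x'')$, with $\zeta\in V$, such that
\[
\|W\|_*^2:=\int_{V^\perp}\jb{\rho}^{-5}E[W]\,dx''<\infty .
\]
A function $U$ of polynomial growth in $L^2$ is \emph{$\tau$-silent} if, for every outer unit normal $\nu$ of $K$ at a point $p$, the Fourier transform of $U|_{\{(x-p)\cdot\nu>3\}}$ in the variables $\nu^\perp$ vanishes on $\{|\xi|<\tau\}$. \emph{Silent} means $1$-silent.

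\begin{lemma}[Compactness]\label{l:compact}
Suppose that $K_j\to K$, that $\int\jb{x}^{-d-6}E[U_j]$ is bounded, and that $\cP_{K_j}U_j\to0$ in $H^{-1}_\loc$. Then a subsequence of $U_j$ converges in $H^1_\loc$ to a solution of $\cP_KU=0$. If $U_j$ is $\tau_j$-silent for $K_j$ and $\tau_j\to1$, then $U$ is silent.
\end{lemma}

\begin{proof}
A subsequence converges to some $U$, weakly in the weighted space and strongly in $L^2_\loc$. The coefficients converge boundedly almost everywhere. Hence $\cP_KU=0$ and $\cP_{K_j}(U_j-U)\to0$ in $H^{-1}_\loc$, and \eqref{e:cacc} gives convergence in $H^1_\loc$.

Silence of $U$ is tested against the Schwartz functions $a((x-p)\cdot\nu)\,b(x-(x\cdot\nu)\nu)$, with $a\in C_c^\infty(3,\infty)$ and $\hat b\in C_c^\infty(\{|\xi|<1\})$. By \eqref{e:normals}, each of these is a limit in $\mathcal S$ of the corresponding test functions for $K_j$.
\end{proof}

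For the rest of this section, $(K,e)$ is admissible and $W=e^{\ri\zeta\cdot x}v$ is a mode with $\cP_KW=0$. As in \S2.1, analyticity shows that $W=0$ if $W$ vanishes on an open subset of $\R^d\setminus K$. The equation says that
\begin{equation}\label{e:form}
\int_{V^\perp}A_K(\nabla v+\ri\zeta v)\cdot\overline{(\nabla\phi+\ri\zeta\phi)}-n_Kv\bar\phi=0
\end{equation}
for compactly supported $\phi\in H^1(V^\perp)$. Outside $K'$, the integrand equals $\nabla v\cdot\nabla\bar\phi+(|\zeta|^2-1)v\bar\phi$. Inside $K'$, \eqref{e:fast} and the orthogonality of $\zeta$ and $\nabla v$ give
\begin{equation}\label{e:coercive}
A_0(\nabla v+\ri\zeta v)\cdot\overline{(\nabla v+\ri\zeta v)}-n_0|v|^2\geq c\big(|\nabla v|^2+|\zeta|^2|v|^2\big)\qquad\text{if }|\zeta|\geq1.
\end{equation}
Since $v$ has polynomial growth, \eqref{e:form} also holds for $\phi=e^{-\epsilon\jb{x}}v$ and $\phi=\chi_-^2e^{-\epsilon\jb{x}}v$. The first choice with $\epsilon$ small, and the second with $\epsilon\to0$, show that
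\begin{equation}\label{e:evan}
v=0\ \text{ if }|\zeta|>1,\qquad\qquad v\in H^1\big(V^\perp\cap\{\rho<3\}\big)\ \text{ if }|\zeta|=1.
\end{equation}

\begin{lemma}[Modes on a half-space exert positive pressure]\label{l:flat}
There exists $c_0>0$, depending only on $d,\gamma,A_0,n_0$, such that if $m=1$ and $W$ is silent, then
\[
\int_{V^\perp}T[W](\nabla\chi_+,e)\geq c_0\int_{V^\perp\cap\cL_3}E[W].
\]
\end{lemma}

\begin{proof}
Use $y=\rho$ as the coordinate on $V^\perp$, and let $\nu=\nabla\rho$. If $|\zeta|<1$, then silence gives $v=0$ for $y>3$, so $W=0$. By \eqref{e:evan} we may therefore assume that $|\zeta|=1$, so that $v=\alpha+\beta y$ for $y>0$.

Take $\phi=v$ for $y<0$ and $\phi=\alpha\max(1-y,0)$ for $y>0$ in \eqref{e:form}. This is allowed by \eqref{e:evan}. By \eqref{e:coercive}, $\beta\bar\alpha$ is real and
\[
\beta\bar\alpha\geq c\|v\|^2_{H^1(-\infty,0)}\geq c'|\alpha|^2.
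\]
Hence $\int_{V^\perp\cap\cL_3}E[W]\leq C|\beta|^2$. For $y>0$ we have $|\nabla W|^2-|W|^2=|\beta|^2$, and $\beta\bar v$ is real. Thus
\[
T[W](\nu,e)=(e\cdot\nu)|\beta|^2+2(e\cdot\zeta)\,\Im(\beta\bar v)=(e\cdot\nu)|\beta|^2\geq\gamma|\beta|^2.
\]
The result follows because $\chi_+$ is a function of $y$ that increases from $0$ to $1$ in $y>0$.
\end{proof}

\begin{lemma}[There are no silent modes on other convex sets]\label{l:nonflat}
If $m\geq2$ and $W$ is silent, then $W=0$.
\end{lemma}

The proof uses the following result of \cite{BFHT}: if $\lambda,\epsilon>0$ and $v$ is a square-integrable solution of $(\Delta+\lambda)v=0$ in the sector $\{(s,t)\in\R^2:t>-\epsilon|s|\}$, then $v=0$.

\begin{proof}
We work in $V^\perp\cong\R^m$. By \eqref{e:evan} we may assume that $|\zeta|\leq1$. Put $\lambda:=1-|\zeta|^2$ and $w:=\chi_+v$. Then $F:=(\Delta+\lambda)w$ belongs to $L^2$ and is supported in $\cL_2$.

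\emph{The case $|\zeta|<1$.} Let $\nu_0:=\omega/|\omega|$, with $\omega$ as in \eqref{e:pointed}. Every unit vector near $\nu_0$ is an outer normal of $K'$. Hence, for $\epsilon>0$ small, every nonzero $x$ in the cone $\Gamma:=\{x\cdot\nu_0\geq-\epsilon|x|\}$ satisfies $x\cdot\nu>0$ for a nonempty open set of outer unit normals $\nu$. In particular $\rho(x)\geq c|x|-C$ on $\Gamma$.

We claim that $w=O(|x|^{-\infty})$ in $\Gamma$. Fix $x_0\in\Gamma\setminus\{0\}$. For each $\xi$ with $|\xi|^2=\lambda$, there is an outer normal $\nu$ with $x_0\cdot\nu>0$ and $\xi\cdot\nu\neq0$. The component of $\xi$ orthogonal to $\nu$ then has length less than $\sqrt\lambda$. By compactness there is a finite smooth partition of unity $\psi_0+\sum_l\psi_l=1$ with the following properties. The function $\psi_0$ vanishes near the sphere $|\xi|^2=\lambda$. Each $\psi_l$ has compact support in $\{|\xi-(\xi\cdot\nu_l)\nu_l|^2<\lambda\}$, where $\nu_l$ is an outer normal at a point $p_l$ and $x_0\cdot\nu_l>0$.

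Let $H_l:=\{(x-p_l)\cdot\nu_l>4\}$. Silence of $W$ gives $\psi_l(D)(1_{H_l}w)=0$. Therefore
\[
w=\frac{\psi_0(D)}{\lambda-|D|^2}F+\sum_l\psi_l(D)\big((1-1_{H_l})w\big).
\]
The kernels of these multipliers decay rapidly away from the origin. For large $x$ in a conic neighbourhood of $x_0$, the supports of $F$ and $(1-1_{H_l})w$ are at distance at least $c|x|$ from $x$. This proves the claim.

For $t_0$ large and any unit vector $\tau\perp\nu_0$, the set $\{x\cdot\nu_0>t_0-\epsilon|x\cdot\tau|\}$ lies in $\Gamma\cap\{\rho>3\}$. Integrating $v$ over the $m-2$ directions orthogonal to $\nu_0$ and $\tau$ gives a square-integrable solution of $(\Delta+\lambda)\tilde v=0$ in a planar sector. This solution vanishes by \cite{BFHT}. Since $\tau$ is arbitrary, the Radon transform of $v$ on each hyperplane $\{x\cdot\nu_0=t\}$ with $t>t_0$ is zero. So $v=0$ on these hyperplanes, and $W=0$.

\emph{The case $|\zeta|=1$.} Now $\Delta w=F$. Place the origin at the vertex of an open cone contained in $K'$. We first show that
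\begin{equation}\label{e:32}
\|w\|_{L^2(B_t)}\leq Ct^{3/2}\qquad\text{for }t\geq1.
\end{equation}
For functions $h$ that vanish on the cone,
\[
\|h\|_{L^2(B_1)}\leq\tfrac18\|h\|_{L^2(B_2)}+C\|\Delta h\|_{H^{-1}(B_2)}.
\]
Indeed, otherwise \eqref{e:cacc} and compactness would produce a nonzero harmonic function that vanishes on an open set.

By \eqref{e:cone}, each line parallel to $e''$ meets $\cL_2$ in a set of bounded length. Hence $\|\phi\|_{L^2(\cL_2)}\leq Ct^{1/2}\|\nabla\phi\|$ for $\phi\in H^1_0(B_{2t})$. Taking $h=w(t\,\cdot)$ therefore gives
\[
\|w\|_{L^2(B_t)}\leq\tfrac18\|w\|_{L^2(B_{2t})}+Ct^{3/2}\|F\|.
\]
Since $\|W\|_*<\infty$, we know that $\|w\|_{L^2(B_t)}=O(t^{5/2})$. Iterating the last inequality proves \eqref{e:32}.

Let $\mathcal H$ be the completion of $C_c^\infty(\R^m\setminus K')$ in the norm $\|\nabla z\|$. Its elements vanish on the cone, so $\|z\|_{L^2(B_t)}\leq Ct\|\nabla z\|$. Outside $K'$ we have $\Delta w=-\Delta((1-\chi_+)v)$, and $(1-\chi_+)v\in H^1(\R^m)$ by \eqref{e:evan}. By the Riesz representation theorem, there is $z\in\mathcal H$ such that $h:=w-z$ is harmonic outside $K'$.

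Since $h$ is locally in $H^1_0(\R^m\setminus K')$, the function $|h|$ is subharmonic on $\R^m$. By \eqref{e:32}, $\sup_{B_t}|h|\leq Ct^{(3-m)/2}$. If $m\geq3$, then $h$ is bounded and vanishes on a cone. Averaging over large balls gives $\sup|h|\leq(1-c)\sup|h|$, so $h=0$. If $m=2$, then $h=O(t^{1/2})$ and $h$ vanishes outside a sector of opening less than $2\pi$. So $h=0$ by the Phragm\'en--Lindel\"of principle.

Thus $v=(1-\chi_+)v+z\in H^1(\R^m)+\mathcal H$. By density we may take $\phi=v$ in \eqref{e:form}, and \eqref{e:coercive} gives $v=0$.
\end{proof}

\section{Results about the solution near the interface}

\begin{proposition}[Uniform estimate in a layer]\label{p:layer}
There exist $C,L_0>0$ such that, if \eqref{e:setting} holds with $L\geq L_0$ and $\supp f\subset\cL_3$, then $\|u\|_{H^1(\cL_3)}\leq C\|f\|$.
\end{proposition}

\begin{proof}
Suppose not. Then there are $K_j,u_j,f_j$ as in the statement with $L_j\to\infty$, $\|u_j\|_{H^1(\cL_3)}=1$, and $\|f_j\|\to0$. Here $\rho$, $\cL_3$, and $\chi_+$ refer to $K_j$ whenever they appear together with $u_j$. We pass to subsequences without comment.

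\emph{Step 1: the distribution of the local geometry.} Let $\fK$ be the set of closed convex sets $K$ with $|\rho_K(0)|\leq3$. By the Blaschke selection theorem it is compact and metrisable, and we fix a metric on it. Let $\mathbb P_j$ be the image of the probability measure $E[u_j]1_{\cL_3}\,dx$ under the map $x\mapsto K_j-x$. We may assume that $\mathbb P_j$ converges weakly to a probability measure $\mathbb P$ on $\fK$.

Every outer unit normal $\nu$ of $K_j$ at $p$ satisfies $p\cdot\nu\geq\gamma L_j$. By \eqref{e:normals},
\begin{equation}\label{e:adm}
\text{if $x_j\in\cL_3$, $K_j-x_j\to K$, and $x_j/L_j\to e$, then $(K,e)$ is admissible.}
\end{equation}
In particular, each $K\in\supp\mathbb P$ is either a half-space or has $m\geq2$. We distinguish two cases, and in each we choose a compact set $\fC\subset\fK$ on which $m$ is constant.

\emph{Case I: the half-spaces have $\mathbb P$-measure less than one.} Given $m\geq2$, $\omega\in\mathbb Q^d$, and $C_1\in\mathbb N$, consider the sets $K\in\fK$ for which there is a subspace $V$ of codimension $m$ with
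\[
K+V=K\qquad\text{and}\qquad\omega\cdot x''\leq C_1-|x''|\ \text{ on }K.
\]
This family is compact, and $V$ is necessarily the largest subspace with $K+V=K$. By \eqref{e:pointed}, these countably many families cover the elements of $\supp\mathbb P$ that are not half-spaces. Let $\fC$ be one of them with $\mathbb P(\fC)>0$.

Suppose that both $K$ and $K-y$ belong to $\fC$. Then $K$ has a point within distance $3$ of $y$, and $K-y$ has a point within distance $3$ of $-y$. Hence $\pm\,\omega\cdot y''\leq C-|y''|$. Adding these two inequalities, we find $C_2$ such that
\begin{equation}\label{e:pack}
K\in\fC\ \text{ and }\ K-y\in\fC\qquad\Longrightarrow\qquad|y''|\leq C_2 .
\end{equation}

\emph{Case II: the half-spaces have $\mathbb P$-measure one.} Let $\fC$ be the set of half-spaces in $\fK$.

In both cases, weak convergence gives $\epsilon_j\to0$ such that the sets
\[
X_j:=\{x\in\cL_3:\dist(K_j-x,\fC)<\epsilon_j\}\qquad\text{satisfy}\qquad\liminf_{j\to\infty}\int_{X_j}E[u_j]\geq\mathbb P(\fC).
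\]

\emph{Step 2: the quantity that gives the contradiction.} Define a density $\fq_j$ and, for admissible $(K,e)$ with $K\in\fC$, a density $\fq[U]$, as follows:
\[
\begin{array}{lll}
\text{Case I:}&\fq_j:=E[u_j]1_{X_j},&\fq[U]:=E[U]1_{\{|x''|\leq C_2+1\}},\\[1mm]
\text{Case II:}&\fq_j:=c_0E[u_j]1_{\cL_3}-T[u_j](\nabla\chi_+,x/L_j),&\fq[U]:=c_0E[U]1_{\cL_3}-T[U](\nabla\chi_+,e).
\end{array}
\]
For large $j$ we have $\int\fq_j\geq c>0$. In Case I this follows from Step 1, and in Case II from \eqref{e:pressure}. On the other hand, Lemmas \ref{l:flat} and \ref{l:nonflat} show that
\begin{equation}\label{e:sign}
\int_{V^\perp}\fq[W]\leq0\qquad\text{for every silent mode $W$ with }\cP_KW=0.
\end{equation}
We construct a mode that violates \eqref{e:sign}.

Let $(\psi_l)_{l\geq4}$ be a sequence in which each member of a countable dense subset of $C_c^\infty(\{|\xi|<1\})$ occurs infinitely often. With the constants of Lemma \ref{l:far}, set
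\[
D_j:=|f_j|^2+\sum_{l\geq4}2^{-l}C_{\psi_l,l}^{-1}\,|S_{\psi_l}u_j|^2\,1_{\{3<\rho<l\}}.
\]
In Case II, add $E[u_j]1_{\cL_3\setminus X_j}$ to $D_j$. Then $\int D_j\to0$, and
\begin{equation}\label{e:qbound}
|\fq_j|\leq CE[u_j]1_{\cL_3},\qquad|\fq_j|\leq C\big(E[u_j]1_{X_j}+D_j\big).
\end{equation}
Choose $\Lambda_j\to\infty$ with $\Lambda_j\int D_j\leq1$, and let $M_j:=\jb{\rho}^{-5}E[u_j]+\Lambda_jD_j$. By Lemma \ref{l:growth}, $\int M_j\leq C$.

\emph{Step 3: the limit $j\to\infty$.} Fix a real Schwartz function $\kappa$ with $\int\kappa^2=1$ and $\supp\hat\kappa\subset B_1$. Fix $\ell\geq2$ and put
\[
\kappa_z(x):=\kappa\big((x-z)/\ell\big),\qquad\sigma_z(x):=\jb{(x-z)/\ell}^{-d-1}.
\]
Unless indicated otherwise, constants below are independent of $j$ and $\ell$. Integrating over $z\in\R^d$ gives
\[
\iint\kappa_z^2\,\fq_j\,dx\,dz\geq c\ell^d,\qquad\iint\sigma_zM_j\,dx\,dz\leq C\ell^d.
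\]
Hence there is $z_j$ with $\int\kappa_{z_j}^2\fq_j\geq c_1\int\sigma_{z_j}M_j$. Multiply $u_j$ and $f_j$ by a constant, and $\fq_j,D_j,M_j$ by its square, so that
\begin{equation}\label{e:select}
\int\sigma_{z_j}M_j=1,\qquad\int\kappa_{z_j}^2\,\fq_j\geq c_1.
\end{equation}

We have $\kappa_z^2\leq C\Theta^{-1}\sigma_z$ outside $z+B_{\Theta\ell}$. By \eqref{e:qbound}, the region outside $z_j+B_{\Theta\ell}$ contributes at most $C/\Theta$ to the second integral in \eqref{e:select}. Also $\int\sigma_{z_j}D_j\leq1/\Lambda_j$. So, for a fixed large $\Theta$ and all large $j$, the ball $z_j+B_{\Theta\ell}$ contains a point $x_j\in X_j$.

We may assume that $K_j-x_j\to K\in\fC$, $x_j/L_j\to e$, and $z_j-x_j\to z$. By \eqref{e:adm}, $(K,e)$ is admissible. Translate so that $x_j$ becomes the origin. By \eqref{e:select}, $f_j\to0$ in $L^2_\loc$, and $\int\jb{x}^{-d-6}E[u_j]$ is bounded for this fixed $\ell$. By Lemma \ref{l:compact}, $u_j\to U$ in $H^1_\loc$ with $\cP_KU=0$. We claim that
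\begin{equation}\label{e:U}
\int\sigma_z\jb{\rho}^{-5}E[U]\leq1,\qquad\int\kappa_z^2\,\fq[U]\geq c_1,\qquad U\text{ is silent}.
\end{equation}

The first statement is Fatou's lemma. For the second, the tails of the integral are uniformly small, as shown above, so we only need to work on compact sets. In Case II, $\fq_j\to\fq[U]$ in $L^1_\loc$. In Case I, every limit point $y$ of the translated sets $X_j$ has $K-y\in\fC$. By \eqref{e:pack}, on each compact set we eventually have $X_j\subset\{|x''|\leq C_2+1\}$. The second statement follows in both cases.

For the third, fix $y$ with $\rho_K(y)>3$. The hyperplanes that define $S_\psi u_j(y)$ converge to the one that defines $S_\psi U(y)$. Near them $u_j$ solves $(\Delta+1)u_j=0$. By interior regularity, $u_j$ converges locally uniformly there and obeys a uniform polynomial bound. Thus $S_\psi u_j(y)\to S_\psi U(y)$.

Since $\int\sigma_{z_j}D_j\to0$, Fatou's lemma and continuity give $S_\psi U=0$ on $\{\rho_K>3\}$ for a dense set of $\psi$, and hence for all $\psi$. Replacing $\psi$ by $e^{\ri a\cdot\xi}\psi$ shows that each multiplier annihilates $U$ on the whole hyperplane. Therefore $U$ is silent.

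\emph{Step 4: selection of one frequency.} Let $\widetilde U:=\kappa_zU$. The Fourier transform of $\kappa_z$ is supported in $B_{1/\ell}$, so $\widetilde U$ is $(1-1/\ell)$-silent. Moreover,
\[
\cP_K\widetilde U=\dv G_1+G_0,\qquad G_1:=UA_K\nabla\kappa_z,\qquad G_0:=A_K\nabla U\cdot\nabla\kappa_z .
\]
Write $|G|^2:=|G_0|^2+|G_1|^2$. We have $\kappa_z^2+\ell^2|\nabla\kappa_z|^2\leq C\sigma_z$, and $\rho$ is bounded on the support of $\fq$. So \eqref{e:U} gives, for $\ell$ large,
\begin{equation}\label{e:window}
\int\jb{\rho}^{-5}\big(E[\widetilde U]+\ell^2|G|^2\big)\leq C,\qquad\int\fq[\widetilde U]\geq c_1-C/\ell\geq c_1/2 .
\end{equation}

For $\zeta\in V$, define
\[
W_\zeta(x):=(2\pi)^{-(d-m)/2}\int_V\widetilde U(x+t)\,e^{-\ri\zeta\cdot t}\,dt,
\]
and transform $G_0$ and $G_1$ in the same way. (If $V=\{0\}$, then $\zeta=0$ and $W_0=\widetilde U$.) As a superposition of translates of $\widetilde U$ along $V$, the function $W_\zeta$ is $(1-1/\ell)$-silent.

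The coefficients of $\cP_K$ and $\fq$, and the weight $\jb{\rho}$, are invariant under $V$. By Plancherel's theorem, each integral in \eqref{e:window} is the integral over $\zeta$ of the corresponding integral over $V^\perp$. Hence there is $\zeta$ for which
\[
\int_{V^\perp}\fq[W_\zeta]\geq c_2\Big(\|W_\zeta\|_*^2+\ell^2\int_{V^\perp}\jb{\rho}^{-5}|G_\zeta|^2\Big)>0.
\]
The left-hand side is at most $C\|W_\zeta\|_*^2$. After normalising, we obtain a $(1-1/\ell)$-silent mode $W^\ell$ with frequency $\zeta_\ell$, associated with an admissible pair $(K^\ell,e_\ell)$ with $K^\ell\in\fC$. It satisfies $\cP_{K^\ell}W^\ell=\dv G_1^\ell+G_0^\ell$ and
\[
\|W^\ell\|_*=1,\qquad\int_{V^\perp}\fq[W^\ell]\geq c_2,\qquad\int_{V^\perp}\jb{\rho}^{-5}|G^\ell|^2\leq C\ell^{-2}.
\]

\emph{Step 5: the limit $\ell\to\infty$.} The inequality \eqref{e:cacc} holds for modes, with the integrals taken over $V^\perp$. Taking $\phi=\jb{\rho}^{-5/2}$ and using $|\nabla W^\ell|\geq|\zeta_\ell||W^\ell|$, we get
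\[
1\leq C\int_{V^\perp}\jb{\rho}^{-5}|W^\ell|^2+C\ell^{-2}\leq C|\zeta_\ell|^{-2}+C\ell^{-2}.
\]
Thus $\zeta_\ell$ is bounded. We may assume that $K^\ell$, $e_\ell$, $\zeta_\ell$, and the subspaces $V$ all converge. The limit pair $(K,e)$ is admissible and $K\in\fC$. Since $m$ is constant on $\fC$, the limit subspace is the one associated with $K$.

By Lemma \ref{l:compact}, $W^\ell$ converges in $H^1_\loc$ to a silent solution $W$ of $\cP_KW=0$. By Fatou's lemma, $W$ is a mode with $\|W\|_*\leq1$. The density $\fq$ is supported where $|x''|$ is bounded, uniformly in $\ell$, so $\int_{V^\perp}\fq[W]\geq c_2>0$. This contradicts \eqref{e:sign}.
\end{proof}

\section{Proof of Theorem \ref{t:main}}

Let $\gamma:=r/R$ and $L:=kR$, and suppose first that $L\geq\max(L_0,3)$. After the change of variables $x\mapsto kx$ we are in the setting \eqref{e:setting}. Write $\cR$ for the solution operator at unit wavenumber.

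If $\supp f\subset\cL_3$, then Proposition \ref{p:layer} and \eqref{e:bulk} give $\|u\|^2_{H^1(B_{2L})}\leq CL\|f\|^2$. By reciprocity,
\[
\big\|1_{\cL_3}\cR1_{B_{2L}}\big\|_{L^2\to L^2}=\big\|1_{B_{2L}}\cR1_{\cL_3}\big\|_{L^2\to L^2}\leq CL^{1/2}.
\]
Now let $f$ be any $L^2$ function supported in $B_{2L}$. The last bound and \eqref{e:cacc} give $\|u\|^2_{H^1(\cL_2)}\leq CL\|f\|^2$. Inserting this in \eqref{e:bulk}, we obtain
\[
\|u\|^2_{H^1(B_{2L})}\leq CL^2\|f\|^2+CL\|f\|\,\|u\|_{H^1(B_{2L})}.
\]
Therefore $\|u\|_{H^1(B_{2L})}\leq CL\|f\|$, which is \eqref{e:main} in the original variables.

It remains to treat $k$ in a compact subset of $(0,\infty)$. If \eqref{e:main} fails there, then there are $k_j\to k>0$, $K_j\to K$, and solutions $u_j$ with $\|u_j\|_{H^1(B_{2R})}=1$ and $f_j\to0$ in $L^2$. Let $\chi$ be smooth, zero near $B_R$, and equal to one outside $B_{3R/2}$. Then $\chi u_j$ is the free outgoing resolvent applied to a function that is bounded in $L^2$ and supported in $B_{2R}$. So $u_j$ is bounded in $H^1_\loc$, and its weak limits are outgoing.

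As in Lemma \ref{l:compact}, a subsequence converges in $H^1_\loc$ to a nonzero solution of \eqref{e:pde} with $f=0$. This contradicts uniqueness, and the proof is complete.\qed

\end{document}
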